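\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\os}{\mathcal{O}_S}
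\newcommand{\qq}{\mathcal{Q}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gltw}{\mathrm{GL}_2^{tw}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\as}{as}

\title{Binary quadratic forms and the Picard group of a quadratic algebra when $2$ is a zero divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\textit{Keywords:} Picard group, quadratic algebra, Gauss composition, Artin--Schreier invariant}

{\small\textit{MSC classes:} 11E16, 14C22}

\paragraph{Abstract} Over a scheme on which $2$ is not a zero divisor, Dallaporta parametrized the Picard group of a quadratic algebra by the classes of primitive twisted binary quadratic forms of given discriminant and parity. He asked which invariants are needed without this hypothesis. We construct a third invariant which, with the first two, classifies oriented quadratic algebras over every scheme. We then determine exactly when the three invariants yield a parametrization of the Picard group that persists under flat base change: the $2$-torsion ideal must be nil, and the discriminant must act injectively on it. When this fails, no other invariant and no other correspondence can work, since there is no functorial injection at all from the Picard group to classes of primitive twisted forms. We also find the exact condition under which the discriminant and the parity suffice.

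\section{Introduction}

\subsection{Background and motivations}

Gauss composition turns the classes of primitive integral binary quadratic forms of a given discriminant into a group, closely related to the Picard group of a quadratic order. Over a ring in which $2$ is not a zero divisor, Towber \cite{Towber} obtained a group law by also fixing the \textit{parity}, that is, the middle coefficient modulo $2$. Over an arbitrary scheme $S$, Wood \cite{Wood} matched primitive forms with pairs consisting of a quadratic algebra and an invertible module.

To extract a single Picard group from Wood's correspondence, one must recognize the algebra from the form, and prevent the automorphisms of the algebra from identifying modules. Dallaporta achieved both when $2$ is not a zero divisor on $S$. His main result \cite[Theorem~3.24]{Dal} states that, if $\cc$ is an $\nn$-oriented quadratic algebra of discriminant $\delta$ and parity $\pi$, then $\pic(\cc)$ is in bijection with the $\gltw$-classes of primitive $\nn$-twisted forms of discriminant $\delta$ and parity $\pi$. His introduction raises the question of what to do when $2$ is a zero divisor.

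\medskip

One possibility is to change the objects. Kneser \cite{Kneser} over rings, and Voight and Wu \cite{VW} over schemes, equip each form with an isomorphism between its even Clifford algebra and $\cc$. These pairs are classified by $\pic(\cc)$ with no hypothesis on the base. Without this datum, similarity classes give only $\pic(\cc)/\mathrm{Aut}(\cc)$ \cite{VW,MV}, and the parametrization by twisted forms in \cite[Theorem~5.17]{MV} again assumes that $2$ is not a zero divisor. Over $\F_{2^n}[t]$, Zhang \cite{Zhang} uses a variant of the Arf invariant, and reaches the Picard group by refining the equivalence relation through an auxiliary choice.

Concerning the algebras, Voight \cite{Voight} introduced an Artin--Schreier group, a quotient of the $4$-torsion of the base ring, which acts on the quadratic algebras of given discriminant. See also \cite{Pir} for separable algebras. In characteristic $2$, double covers are classically described as torsors under the kernel of a map $\alpha\mapsto\alpha^2+\pi\alpha$ \cite[Chapter~0]{CD}. Our invariant combines the ideas of \cite{Voight} and \cite{CD}. We keep the forms and the equivalence relation of \cite{Dal}, and determine how far they can go.

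\subsection{Main ideas and results}

Let $S$ be any scheme, let $\nn$ be an invertible $\os$-module, and let $\cc$ be an $\nn$-oriented quadratic algebra of discriminant $\delta$ and parity $\pi$. The definitions are recalled in Subsections~\ref{secdef} and~\ref{secwood}. For an $S$-scheme $T$, let $\qq(T)$ be the set of $\gltw$-classes of primitive $\nn_T$-twisted binary quadratic forms over $T$, and let $\qq_{\delta,\pi}(T)$ be the subset of those of discriminant $\delta$ and parity $\pi$. Wood's correspondence gives a map
\[ w_T\colon \pic(\cc_T)\longrightarrow \qq_{\delta,\pi}(T). \]
Writing $[n]$ for $n$-torsion, consider the complex of Zariski sheaves, in degrees $0$ and $1$,
\[ \kk=\Big[\,\nn[2]\overset{\wp}{\longrightarrow}\nn^{\otimes2}[4]\,\Big],\qquad \wp(\alpha)=\alpha^2+\pi\alpha, \]
and its hypercohomology groups $G(S):=\HH^0(S,\kk)$ and $\AS(S):=\HH^1(S,\kk)$. The complex is zero when $2$ is not a zero divisor, so the following statement contains \cite[Theorem~3.24]{Dal}.

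\begin{theo}\label{A}
Over any scheme $S$, there is a surjective map $\as\colon\qq_{\delta,\pi}(S)\to\AS(S)$ such that two forms have the same image if and only if their oriented quadratic algebras are isomorphic. Moreover, $w_S$ induces a bijection
\[ \pic(\cc)/G(S)\ \overset{1:1}{\longleftrightarrow}\ \qq_0(S):=\{q\in\qq_{\delta,\pi}(S)\mid\as(q)=0\}. \]
\end{theo}

The main question is when the Picard group itself can be recovered. Over a particular scheme this may happen by accident, for instance because the group is trivial. As Dallaporta's hypothesis is preserved by flat base change, we ask for statements valid over all flat $S$-schemes. A construction on these is called \textit{natural} if it commutes with pullback along all $S$-morphisms between them.

Put $\ii:=\os[2]$ and $\jj:=\os[4]$, and consider two conditions:
\begin{enumerate}[label=(H\arabic*),leftmargin=1.5cm]
\item $\ii$ is a nil ideal, and the multiplication map $\delta\colon\ii\to\ii\otimes\nn^{\otimes2}$ is injective;
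\item $\ii$ is a nil ideal, this map is bijective, and $\jj=\ii$.
\end{enumerate}

\begin{theo}\label{B}
For any scheme $S$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item condition \textup{(H1)} holds;
\item $w_T\colon\pic(\cc_T)\to\qq_0(T)$ is bijective for every flat $S$-scheme $T$;
\item there exist natural injections of sets $\pic(\cc_T)\to\qq(T)$, for $T$ flat over $S$;
\item there exist natural group laws on the sets $\qq_0(T)$, for $T$ flat over $S$.
\end{enumerate}
\end{theo}

The maps in (c) need not be related to Wood's, nor respect the discriminant, the parity or the algebra. The group laws in (d) need not be related to the tensor product. Thus our three invariants succeed whenever any natural parametrization by primitive $\nn$-twisted forms exists. In all other cases, a change of objects such as Kneser's is unavoidable.

The ideal $\ii$ is nil exactly when $2\neq0$ in every local ring of $S$. If $S$ is locally noetherian, the second half of (H1) says that $\delta$ vanishes at no associated point of residue characteristic $2$. For example, (H1) holds if $S$ is smooth over $\Z/2^m\Z$ with $m\ge2$ and $\cc$ is generically étale. It fails on every nonempty $\F_2$-scheme.

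Our last main result gives the exact range of Dallaporta's statement, with no third invariant.

\begin{theo}\label{C}
For any scheme $S$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item condition \textup{(H2)} holds;
\item $w_T\colon\pic(\cc_T)\to\qq_{\delta,\pi}(T)$ is bijective for every flat $S$-scheme $T$;
\item this map is surjective for every flat $S$-scheme $T$.
\end{enumerate}
If $S$ is connected, affine and of finite type over $\Z$, and is not the spectrum of a finite field, then they are also equivalent to the surjectivity of the single map $w_S$.
\end{theo}

The hardest implication is (c)$\Rightarrow$(a) in Theorem~\ref{B}. We apply a hypothetical injection to a universal line bundle on an elliptic curve. This produces an étale morphism between two Picard schemes. Its image is open, and so contains distinct points which define the same form.

Section~\ref{secclass} classifies quadratic algebras. Subsection~\ref{secwood} proves Theorem~\ref{A}, and Subsection~\ref{secaff} treats affine schemes, where less than (H1) is needed. Theorem~\ref{B} is proved in Subsections~\ref{secgroup} and~\ref{secinj}, and Theorem~\ref{C} in Subsection~\ref{sectwo}.

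\paragraph{Notations} Rings are commutative and unital. An ideal sheaf is \textit{nil} if its sections are locally nilpotent. Tensor products of sections of invertible modules are written as products, and subscripts denote base change. We identify $\pic(\cc)$ with $\pic(\spec\cc)$; an invertible $\cc$-module is free locally on $S$. The objects $G(T)$, $\AS(T)$ and $\qq_0(T)$ are those attached to $\cc_T$. We write $G(R)$ for $G(\spec R)$, and $R[\eps]$ for the dual numbers over $R$.

\section{Classification of quadratic algebras over any scheme}\label{secclass}

\subsection{Definitions}\label{secdef}

We use the conventions of \cite{Dal}. Our discriminant, parity and type are those called oriented there for algebras, and natural for forms.

\begin{defi}
An \textit{$\nn$-oriented quadratic algebra} is an $\os$-algebra $\cc$, locally free of rank $2$, with an isomorphism $\theta\colon\cc/\os\to\nn^\vee$. Isomorphisms are required to respect $\theta$.
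\end{defi}

Given sections $r$ of $\nn$ and $s$ of $\nn^{\otimes2}$ on an open set $U$, let $\Omega(r,s)$ be the oriented algebra $\oo_U\oplus\nn_U^\vee$ which, in any local trivialization of $\nn$, reads $\oo[\tau]/\langle\tau^2+r\tau+s\rangle$. Over an affine open set every oriented algebra has this shape. Substitution shows that the isomorphisms $\Omega(r,s)\to\Omega(r',s')$ are the maps $\tau\mapsto\tau+\alpha$, where $\alpha\in\Gamma(U,\nn)$ satisfies
\begin{equation}\label{change}
r'=r+2\alpha,\qquad s'=s+r\alpha+\alpha^2 .
\end{equation}
Hence the sections $r^2-4s$ and $r\bmod2$ glue to the \textit{discriminant} $\delta\in\Gamma(S,\nn^{\otimes2})$ and the \textit{parity} $\pi\in\Gamma(S,\nn/2\nn)$. The pair $(\delta,\pi)$ is the \textit{type} of the algebra.

\subsection{The Artin--Schreier invariant}

If $2\alpha=0$, the product $\pi\alpha$ is well defined, and
\begin{equation}\label{square}
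\delta\alpha=\pi^2\alpha .
\end{equation}
The map $\wp$ is additive on $\nn[2]$, so $\kk$ is a complex of abelian sheaves. We have
\[ G(S)=\{\alpha\in\Gamma(S,\nn)\mid 2\alpha=0,\ \alpha^2=\pi\alpha\}. \]
Hypercohomology in degree $1$ is computed by \v{C}ech cocycles. So an element of $\AS(S)$ is given on an open covering $(U_i)_i$ by sections $\alpha_{ij}$ of $\nn[2]$ on $U_i\cap U_j$ and $\beta_i$ of $\nn^{\otimes2}[4]$ on $U_i$, with
\begin{equation}\label{cocycle}
\alpha_{ij}+\alpha_{jk}=\alpha_{ik},\qquad \beta_j-\beta_i=\wp(\alpha_{ij}),
\end{equation}
up to refinement and to the coboundaries $(\gamma_j-\gamma_i,\wp(\gamma_i))$. There is an exact sequence
\begin{equation}\label{exact}
0\to G(S)\to\Gamma(S,\nn[2])\overset{\wp}{\to}\Gamma(S,\nn^{\otimes2}[4])\to\AS(S)\to H^1(S,\nn[2]).
\end{equation}
Its last term vanishes when $S$ is affine, because $\nn[2]$ is quasi-coherent.

\begin{theo}\label{class}
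Let $\cc$ be an $\nn$-oriented quadratic algebra of type $(\delta,\pi)$ over a scheme $S$. There is a canonical bijection
\[ \as\colon\left\{\begin{array}{c}\text{isomorphism classes of $\nn$-oriented}\\ \text{quadratic algebras of type }(\delta,\pi)\end{array}\right\}\overset{1:1}{\longrightarrow}\AS(S) \]
sending $\cc$ to $0$. Each of these algebras has automorphism group $G(S)$.
\end{theo}

\begin{proof}
For $\beta\in\Gamma(U,\nn^{\otimes2}[4])$, let $\cc^\beta$ be the module $\cc_U$, with the same orientation and with the product $x*y=xy-\beta(\theta(x)\theta(y))$. Where $\cc=\Omega(r,s)$ we have $\cc^\beta=\Omega(r,s+\beta)$, so $\cc^\beta$ is an oriented algebra of type $(\delta,\pi)$. For $\alpha\in\Gamma(U,\nn[2])$, put
\[ u_\alpha(x)=x+\alpha(\theta(x)). \]
Then $u_\alpha u_{\alpha'}=u_{\alpha+\alpha'}$. By \eqref{change}, the isomorphisms $\cc^\beta\to\cc^{\beta'}$ are exactly the $u_\alpha$ with $\beta'-\beta=\wp(\alpha)$. Therefore \eqref{cocycle} says precisely that the $u_{\alpha_{ij}}$ are glueing data for the $\cc^{\beta_i}$.

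Take two cocycles on a common covering. An isomorphism between the glued algebras is a family $(u_{\gamma_i})_i$ such that $\beta_i'-\beta_i=\wp(\gamma_i)$ and $\alpha'_{ij}-\alpha_{ij}=\gamma_j-\gamma_i$. So the algebras are isomorphic if and only if the cocycles are cohomologous. Taking the two cocycles equal shows that the automorphism group is $G(S)$.

It remains to see that every algebra of type $(\delta,\pi)$ is locally isomorphic to some $\cc^\beta$. Locally, write it as $\Omega(r',s')$, and write $\cc=\Omega(r,s)$. The parities agree, so by \eqref{change} we may assume that $r'=r$. The discriminants agree, so $4(s'-s)=0$, and $\beta=s'-s$ is suitable.
\end{proof}

We call $\as$ the \textit{Artin--Schreier invariant} relative to $\cc$.

\begin{ex}\label{exfree}
Let $S=\spec R$, $\nn=\os$ and $\cc=\Omega(r,s)$. Then $\AS(S)=R[4]/\wp(R[2])$. If $\Omega(r',s')$ has the same type as $\cc$ and $r'=r+2u$, its invariant is the class of $s'-s-ru-u^2$. The group has order $2$ for $R=\F_4$ and $r=1$, and order $4$ for $R=\Z/4\Z$ and $r=0$. This accounts for the two counterexamples at the end of \cite[Subsection~2.3]{Dal}.
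\end{ex}

\begin{rem}
The units $\lambda\in\Gamma(S,\os)^\times$ with $\lambda^2\delta=\delta$ and $\lambda\pi=\pi$ act on the set $\AS(S)$ by rescaling orientations. The orbits classify the unoriented quadratic algebras whose type is isomorphic to $(\delta,\pi,\nn)$. This extends \cite[Theorem~1.1]{Dal} to every scheme.
\end{rem}

\subsection{Existence of an algebra of given type}

This Subsection completes the classification and is not used afterwards. Call a pair $(\delta,\pi)$ \textit{locally valid} if it is locally of the form $(r^2-4s,\ r\bmod2)$. When $2$ is not a zero divisor, every such pair is a type \cite[Proposition~2.23]{Dal}. In general there is one obstruction.

\begin{prop}
A locally valid pair $(\delta,\pi)$ determines a class in $\HH^2(S,\kk)$, which vanishes if and only if $(\delta,\pi)$ is the type of an $\nn$-oriented quadratic algebra.
\end{prop}

\begin{proof}
Hypercohomology is the limit of the \v{C}ech groups of open hypercoverings $U_\bullet$ \cite[V.7.4.1]{SGA4}, and we may take $U_0$ and $U_1$ to be disjoint unions of small affine open sets. Indices will denote pullbacks to vertices and edges, and $d$ the \v{C}ech differential.

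Choose $(r,s)$ on $U_0$ representing $(\delta,\pi)$, and $a\in\Gamma(U_1,\nn)$ with $r_1=r_0+2a$. Set
\[ c=a_{01}+a_{12}-a_{02},\qquad b=s_0+r_0a+a^2-s_1 . \]
Then $2c=0$, $4b=0$ and $dc=0$, while
\[ db=r_0(a_{02}+c)+(a_{02}+c)^2-r_0a_{02}-a_{02}^2=\wp(c). \]
So $(c,b)$ is a $2$-cocycle of $\kk$. It is unchanged if $(r,s,a)$ is replaced by $(r+2\gamma,\,s+r\gamma+\gamma^2,\,a+d\gamma)$. For fixed $r$, the other choices are $a+\alpha$ and $s+\beta$ with $2\alpha=0$ and $4\beta=0$. They add to $(c,b)$ the general coboundary $(d\alpha,\wp(\alpha)-d\beta)$.

Thus the class is well defined, and it vanishes if and only if one can achieve $b=c=0$ after refinement. By \eqref{change}, these equations say that $a$ is a glueing datum for $\Omega(r,s)$.
\end{proof}

\begin{ex}
The obstruction can be nonzero. Let $S$ be the elliptic curve $y^2+y=x^3$ over $\Z/8\Z$, with origin $o$. Let $p$ be the point of parameter $2$ in its formal group. Since $[2](t)\equiv2t\pmod{t^4}$, we have $2p\ne o$. So for $\nn=\os(p-o)$, the module $\nn^{\otimes2}$ is nontrivial, but it has a generator $e$ modulo $2$. The pair $(4e,0)$ is locally valid.

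An algebra of this type would be locally $\Omega(0,s_i)$, with $s_j-s_i=\alpha_{ij}^2$ and $2\alpha_{ij}=0$. By flatness $\alpha_{ij}$ lies in $4\nn$, so the $s_i$ glue to a section $s$. From $-4s=4e$ we see that $s$ generates $\nn^{\otimes2}$, a contradiction.
\end{ex}

\section{The Picard group of a quadratic algebra over any scheme}

\subsection{Twisted forms and Wood's bijection}\label{secwood}

\begin{defi}
An \textit{$\nn$-twisted binary quadratic form} is a pair $(\vv,q)$, where $\vv$ is locally free of rank $2$ and $q\in\Gamma(S,\sym^2\vv\otimes\Lambda^2\vv^\vee\otimes\nn)$. Isomorphisms are induced by those of $\vv$, and isomorphism classes are called \textit{$\gltw$-classes}. In local bases we write $q=ax^2+bxy+cy^2=[a,b,c]$. The form is \textit{primitive} if $\langle a,b,c\rangle$ is everywhere the unit ideal. Its \textit{type} is given locally by $(b^2-4ac,\ b\bmod2)$.
\end{defi}

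The next statement is the twisted version of Wood's bijection \cite{Wood}, as in \cite[Theorem~3.13]{Dal}. We recall a proof, since we need compatibility with base change.

\begin{prop}\label{wood}
Primitive $\nn$-twisted forms are equivalent to pairs consisting of an $\nn$-oriented quadratic algebra and an invertible module over it. The equivalence $(\vv,q)\mapsto(\cc(q),\vv)$ preserves types and commutes with arbitrary base change.
\end{prop}

\begin{proof}
Sending $v\otimes v'\otimes\lambda$ to the endomorphism $z\mapsto\lambda(v\wedge z)v'$ induces an isomorphism $\sym^2\vv\otimes\Lambda^2\vv^\vee\simeq\End(\vv)/\os$. It takes $[a,b,c]$ to the class of
\[ \tau=\begin{pmatrix}-b&a\\-c&0\end{pmatrix},\qquad\text{which satisfies }\tau^2+b\tau+ac=0. \]
A primitive form is therefore a locally split injection $\nn^\vee\to\End(\vv)/\os$. The preimage $\cc(q)\subseteq\End(\vv)$ of its image is an oriented algebra, locally $\Omega(b,ac)$. A nonscalar $2\times2$ matrix over a field has a cyclic vector, so $\vv$ is an invertible $\cc(q)$-module.

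Conversely, if $\vv$ is invertible over an oriented algebra $\cc'$, then $\nn^\vee\simeq\cc'/\os\to\End(\vv)/\os$ is a locally split injection. These constructions are mutually inverse and commute with base change.
\end{proof}

We define $w_T(\mm)$ to be the class of the form attached to $(\cc_T,\mm)$.

\begin{proof}[Proof of Theorem~\ref{A}]
Put $\as(q):=\as(\cc(q))$. By Theorem~\ref{class}, this invariant determines the isomorphism class of $\cc(q)$, and conversely. It is surjective because every algebra is an invertible module over itself. By Proposition~\ref{wood}, the image of $w_S$ is $\qq_0(S)$. Two modules have the same image if and only if they differ by an oriented automorphism of $\cc$, that is, by some $u_\alpha$ with $\alpha\in G(S)$.
\end{proof}

\begin{rem}
For $q\in\qq_0(S)$, the oriented isomorphisms $\cc\to\cc(q)$ form a torsor under $G(S)$. Forms equipped with such an isomorphism are classified by $\pic(\cc)$. This is the approach of \cite{Kneser,VW}, expressed with twisted forms.
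\end{rem}

\subsection{The affine case}\label{secaff}

Let $\delta\ii$ be the ideal obtained by multiplying $\ii$ by $\delta$ in local trivializations of $\nn$.

\begin{prop}\label{affine}
Let $S=\spec R$.
\begin{enumerate}
\item If $\delta\ii$ is nil, then $w_S\colon\pic(\cc)\to\qq_0(S)$ is bijective.
\item If $\delta\ii$ is not nil, then $w_T$ is not injective for some smooth affine $S$-scheme $T$.
\item If $\jj$ is nil, there is a canonical bijection $\qq_{\delta,\pi}(S)\simeq\AS(S)\times\pic(\cc)$.
\end{enumerate}
\end{prop}

\begin{proof}
Recall that dividing a ring by a nil ideal does not change its Picard group.

1. For $\alpha\in G(S)$ we have $\alpha^3=\pi^2\alpha=\delta\alpha$, so $\alpha$ is nilpotent. Then $u_\alpha$ is the identity modulo the nilradical of $R$, and acts trivially on $\pic(\cc)$. Theorem~\ref{A} concludes.

2. There is a nonempty affine open set $U$ on which $2=0$ and $\delta$ is invertible. Over the étale cover $U'=\spec\cc_U$ the algebra splits as $\oo\times\oo$, and the exchange of the factors is the oriented automorphism $u_\pi$. Let $T$ be the complement of the diagonal in $(\PP^1\times\PP^1)_{U'}$. It is affine, and $\LL=\oo(1,0)$ is nontrivial on its fibres. The modules $(\LL,\oo)$ and $(\oo,\LL)$ are not isomorphic, but they have the same image under $w_T$.

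3. Every algebra $\cc'$ of type $(\delta,\pi)$ is isomorphic to some $\cc^\beta$, by \eqref{exact}. Modulo $\jj$, the algebra $\cc^\beta$ equals $\cc$ and every $u_\alpha$ is the identity. This gives a canonical isomorphism $\cc'/\jj\cc'\simeq\cc/\jj\cc$. Hence $\pic(\cc')\simeq\pic(\cc)$ canonically, and $G(S)$ acts trivially on this group. It remains to apply Theorem~\ref{A} to each $\cc'$.
\end{proof}

Combining part~1 with Example~\ref{exfree} and the matrix in Proposition~\ref{wood}, we get an explicit statement.

\begin{cor}
Let $R$ be a ring over which projective modules of rank $2$ are free. Let $r,s\in R$ be such that the ideal $(r^2-4s)R[2]$ is nil. Then there is a bijection
\[ \left\{\begin{array}{c}\gltw\text{-classes of primitive }[a,b,c]\text{ such that}\\ b=r+2u\text{ and }ac=s+ru+u^2\\ \text{for some }u\in R\end{array}\right\}\overset{1:1}{\longleftrightarrow}\pic\big(R[\omega]/\langle\omega^2+r\omega+s\rangle\big). \]
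It sends $[a,b,c]$ to $R^2$, with $\omega$ acting by $\left(\begin{smallmatrix}u-b&a\\-c&u\end{smallmatrix}\right)$, for any admissible $u$.
\end{cor}

\begin{ex}
By the Quillen--Suslin theorem and lifting modulo a nilpotent ideal, this applies to $R=(\Z/2^m\Z)[t_1,\dots,t_n]$ for all $m\ge2$ and all $r,s$. Over $(\Z/4\Z)[t]$, the forms $[1,1,c]$ all have type $(1,1)$. Their Artin--Schreier invariants relative to $\Omega(1,0)$ are the classes $c\bmod2$, which fill the infinite group $\AS(S)=\F_2[t]$.
\end{ex}

\subsection{Existence of a natural composition law}\label{secgroup}

We begin the proof of Theorem~\ref{B}. Clearly (b) implies (c) and (d).

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)} in Theorem~\ref{B}]
The formation of $\ii$ commutes with flat base change, so (H1) holds over $T$. A section $\alpha\in G(T)$ satisfies $\delta^n\alpha=\alpha^{2n+1}$ by \eqref{square}. Locally this vanishes for large $n$, because $\ii_T$ is nil. As $\delta$ acts injectively, $\alpha=0$. So $G(T)=0$, and Theorem~\ref{A} applies.
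\end{proof}

For the converse statements we need test schemes. Let $X$ be the thickening of $\PP^1_\Z$ with structure sheaf $\oo\oplus\oo(-2)$, where $\oo(-2)$ has square zero. It is flat over $\Z$. Functorially in a ring $A$, we have
\begin{equation}\label{ribbon}
\Gamma(X_A,\oo)=A,\qquad H^1(X_A,\oo)=A\eta,\qquad \pic(X_A)=\pic(\PP^1_A)\times A .
\end{equation}
Here $\eta$ is the standard cocycle generating $H^1(\PP^1,\oo(-2))$, and the last equality comes from $\oo_{X_A}^\times=\oo_{\PP^1_A}^\times\times(1+\oo(-2))$. For $z\in A$, let $\mm_z$ be the line bundle with cocycle $1+z\eta$.

\begin{proof}[Proof of \textup{(d)}$\Rightarrow$\textup{(a)} in Theorem~\ref{B}]
Let $\spec R\subseteq S$ be an affine open set on which $\nn$ is trivial. Write $C=R[\tau]/\langle\tau^2+r\tau+s\rangle$ for the algebra, and put $\ga=\Ann_R\langle2,r\rangle$. We claim that $G(R)=0$ and $\ga=0$.

For a finite free $R$-module $W$, let $R_W=R\oplus W$ with $W^2=0$. From the equations defining $G$ and from \eqref{ribbon}, we get
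\[ G(X_{R_W})=G(R)\times\ga W,\qquad \pic(\cc_{X_{R_W}})=\pic(X_{C\otimes R_W})=\pic(X_C)\times(C\otimes W). \]
For the second formula, note that $\pic(\PP^1_{C\otimes R_W})=\pic(\PP^1_C)$ because $H^1(\PP^1_C,\oo)=0$. For $z\in C$ and $y\in C\otimes W$, an element $(\alpha,v)\in G(R)\times\ga W$ sends $\mm_{z+y}$ to the bundle with parameter
\[ u_\alpha(z)+u_\alpha(y)+\theta(z)v . \]

Let $\Phi_z(W)$ be the fibre of $\qq_0(X_{R_W})\to\qq_0(X_R)$ above $w(\mm_z)$. The stabilizer of $z$ in $G(R)$ is the whole group for $z=0$, and is trivial for $z=\tau$. By Theorem~\ref{A} we obtain, functorially in $W$,
\[ \Phi_0(W)=(C\otimes W)/G(R),\qquad \Phi_\tau(W)=\big(R/\ga\oplus R\tau\big)\otimes W . \]
Under (d), multiplication by the pullback of $w(\mm_0)w(\mm_\tau)^{-1}$ is an isomorphism of set-valued functors $\Phi_\tau\simeq\Phi_0$.

The functor $\Phi_\tau$ preserves finite products, hence so does $\Phi_0$. If $\alpha\in G(R)$ were nonzero, the pairs $(\tau,\tau)$ and $(\tau,\tau+\alpha)$ would be distinct in $\Phi_0(R^2)$ and equal in $\Phi_0(R)^2$. Therefore $G(R)=0$, and $\Phi_0(W)=C\otimes W$. The bijection $\Phi_\tau(R)\to\Phi_0(R)$ is compatible with the projections and the addition $R^2\to R$, and with the homotheties of $R$. So it is an isomorphism of $R$-modules $R/\ga\oplus R\simeq R^2$. Taking $\Lambda^2$ gives $\ga=0$, which proves the claim.

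As $\ga=0$, multiplication by $r$ is injective on $R[2]$, and so is multiplication by $\delta$, by \eqref{square}. If $\ii$ were not nil, we could choose $R\ne0$ with $2=0$. Then $r\in G(R)$, so $r=0$ and $1\in\ga$, a contradiction.
\end{proof}

\subsection{Existence of a natural parametrization}\label{secinj}

It remains to prove (c)$\Rightarrow$(a). We first move to a convenient base.

\begin{lem}\label{test}
If \textup{(H1)} fails, there is a flat morphism $\spec R\to S$, where $(R,\gm)$ is a henselian local ring with algebraically closed residue field $k$ of characteristic $2$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every finitely generated ideal $\gb\subseteq\gm$ has nonzero annihilator;
\item either $\delta$ vanishes in $k$, or $2=0$ in $R$ and $\gm$ is nil.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ii$ is not nil, take a nonempty affine open set $\spec A$ on which $2=0$, and put $a=1$. Otherwise, take an affine open set $\spec A$ and a nonzero $a\in A$ killed by $2$ and $\delta$. Let $\gp$ be a prime minimal over $\Ann(a)$. Then $A_\gp$ has residue characteristic $2$ and satisfies (ii).

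In $A_\gp$ the element $a$ is nonzero, and every finitely generated proper ideal $\gb$ has a power killing $a$. If $n$ is maximal with $\gb^na\neq0$, then $\gb$ kills $\gb^na$. This proves (i) for $A_\gp$.

There is a flat local homomorphism $A_\gp\to R$ with $\gm=\gp R$ and algebraically closed residue field \cite[Tag~03C3]{Stacks}. Henselizing $R$ preserves these properties. Condition (ii) passes to $R$. So does (i), since $A_\gp\to R$ is injective and any finite subset of $\gm$ lies in $\gb R$ for a finitely generated $\gb\subseteq\gp A_\gp$.
\end{proof}

Let $E$ be the elliptic curve $y^2+y=x^3$ over such a ring $R$, with origin $o$. For a quadratic $R$-algebra $D$, let $P_D$ be the Weil restriction defined by $P_D(A)=E(D\otimes_RA)$. It is a smooth $R$-group scheme of relative dimension $2$ \cite[Section~7.6]{BLR}. Its special fibre is $E_k\times E_k$ if $D_k\simeq k\times k$. Otherwise $D_k\simeq k[\tau]/\langle\tau^2\rangle$, and the special fibre is the tangent bundle $E_k\times\mathbb{A}^1_k$ of $E_k$.

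By Abel's theorem \cite[Theorem~2.1.2]{KM}, the map $x\mapsto\LL_x:=\oo(x-o)$ identifies $P_D(A)$ with the group of line bundles of fibrewise degree $0$ on $E_{D\otimes A}$, modulo $\pic(D\otimes A)$. The latter group is trivial when $A$ is local.

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)} in Theorem~\ref{B}]
Suppose that (H1) fails and that $F$ is a natural injection as in (c). Take $R$ as in Lemma~\ref{test}, trivialize $\nn_R$, and put $C=\cc_R$ and $P=P_C$. The universal point of $P$ defines an invertible $\cc_{E\times P}$-module. Let $q$ be a form on $E\times P$ representing its image under $F$. For any $R$-algebra $A$ and any $x\in P(A)$, let $q_x$ be the pullback of $q$ to $E_A$. When $A$ is flat, $q_x$ represents $F(\LL_x)$. Therefore
\begin{equation}\label{inj}
q_x\simeq q_y\ \Longrightarrow\ x=y\qquad\text{for $A$ flat over $R$ and $x,y\in P(A)$.}
\end{equation}

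Let $D=\Omega(r',s')$ be the oriented algebra of the form $F(C)\in\qq(\spec R)$. As $R$ is local, this form corresponds to the pair $(D,D)$. Write $w'$ for Wood's map relative to $D$. The universal module is free locally on $E\times P$. By naturality, $\cc(q)$ is then Zariski-locally isomorphic to the pullback of $D$.

\medskip
\textit{Step 1: a morphism of Picard schemes.} Let $B=k$. If $2=0$ in $R$, $\gm$ is nil and $D_k$ is étale, we also allow $B=R$. We construct a morphism $f\colon P\times_RB\to P_D\times_RB$ such that
\begin{equation}\label{factor}
[q_x]=w'(\LL_{f(x)})\qquad\text{for every local $B$-algebra $A$ and every $x\in P(A)$.}
\end{equation}

The scheme $Z=(E\times P)\times_RB$ is irreducible. On it, the sheaf of oriented automorphisms of $D$ is the sheaf of solutions of $\alpha(\alpha+r')=0$. It is the constant sheaf with value $\{0,r'\}$: for $B=k$ because $Z$ is integral, and for $B=R$ because $\alpha/r'$ is idempotent. A constant sheaf on an irreducible space is flasque. Hence $\cc(q)_Z\simeq D_Z$, and $[q_Z]=w'(\mm)$ for a line bundle $\mm$ on $Z\times_R\spec D$.

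Above the origin of $P$, the form $q$ is the pullback of $F(C)$, so $\mm$ is trivial there. Since $P_k$ is connected, $\mm$ has degree $0$ on every fibre in the direction of $E$. Abel's theorem now gives $f$, together with \eqref{factor}.

\medskip
\textit{Step 2: if $v\in P(k[\eps])$ is a nonzero tangent vector at $\bar x\in P(k)$, then $q_v\not\simeq q_{\bar x}\otimes_kk[\eps]$.} This does not follow at once from \eqref{inj}, because $k$ need not be flat over $R$.

Lift $\bar x$ to $x\in P(R)$, and lift $v$ to an element $\xi$ of the tangent module at $x$. This module is free and $\xi$ is nonzero modulo $\gm$. Write $x+\eps\xi\in P(R[\eps])$ for the corresponding point.

Suppose that $q_v\simeq q_{\bar x}\otimes_kk[\eps]$. By finite presentation, there are a finitely generated ideal $\gb\subseteq\gm$ and an isomorphism $g$ from $q_{x+\eps\xi}$ to $q_x$ over $E_{(R/\gb)[\eps]}$. Its reduction modulo $\eps$ is an automorphism of $q_x$ over $E_{R/\gb}$. Composing with the inverse of this automorphism, we may assume that $g$ is the identity modulo $\eps$. Now put
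\[ A=R[\eps]/\gb\eps=R\times_{R/\gb}(R/\gb)[\eps]. \]
By flatness, a vector bundle on $E_A$ is the fibre product of its restrictions over $R$ and over $(R/\gb)[\eps]$, above its restriction over $R/\gb$. So the identity and $g$ glue to an isomorphism of forms $q_{x+\eps\xi}\simeq q_x$ over $E_A$.

By Lemma~\ref{test}(i) there is a nonzero $a\in R$ with $a\gb=0$. Base change along $A\to R[\eps]$, $\eps\mapsto a\eps$, gives $q_{x+\eps a\xi}\simeq q_x$ over $E_{R[\eps]}$. Since $a\xi\ne0$, this contradicts \eqref{inj}.

It follows from Step~2 and \eqref{factor} that the differential of $f_k$ is injective at every $k$-point. Its source and target are smooth surfaces, so $f_k$ is étale. In particular its image is open and dense.

\medskip
\textit{Step 3: the algebra $D_k$ is étale.} Otherwise $D_k=k[\tau]/\langle\tau^2\rangle$. The image of $f_k$ then contains a point $y=f(\bar x)\in E(D_k)$ which is a nonzero tangent vector of $E_k$. The map $\sigma\colon\tau\mapsto\tau+\eps$ is an oriented automorphism of $D_k[\eps]$. Some local function on $E_k$ pulls back to $\tau$ under $y$, hence to $\tau+\eps$ under $\sigma y$. So $\sigma y\in P_D(k[\eps])$ is a nonzero tangent vector at $y$.

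As $f_k$ is étale, $\sigma y=f(v)$ for a nonzero tangent vector $v$ at $\bar x$. Over $E_{k[\eps]}$ we get
\[ [q_v]=w'(\LL_{\sigma y})=w'(\LL_y)=[q_{\bar x}\otimes_kk[\eps]], \]
contrary to Step~2.

\medskip
\textit{Step 4: conclusion.} The target of $f_k$ is therefore $E_k\times E_k$. Every morphism from $\mathbb{A}^1_k$ to it is constant, so $P_k$ cannot be $E_k\times\mathbb{A}^1_k$. Thus $C_k$ is étale. By Lemma~\ref{test}(ii), $2=0$ in $R$ and $\gm$ is nil. We may then take $B=R$ in Step~1, and $f\colon P\to P_D$ is étale because $f_k$ is.

Since $2=0$, the conjugation $\sigma\colon\tau\mapsto\tau+r'$ of $D$ is oriented. It exchanges the two factors of $E_k\times E_k$. As the image of $f_k$ is open and dense, there are $\bar x,\bar y\in P(k)$ with $f(\bar y)=\sigma f(\bar x)\ne f(\bar x)$. Lift $\bar x$ to $x\in P(R)$. Since $f$ is étale and $R$ is henselian, $\bar y$ lifts to $y\in P(R)$ with $f(y)=\sigma f(x)$. Then $x\ne y$, whereas $q_x\simeq q_y$ by \eqref{factor}. This contradicts \eqref{inj}, and completes the proof of Theorem~\ref{B}.
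\end{proof}

\subsection{When the discriminant and the parity suffice}\label{sectwo}

By Theorem~\ref{A}, the map $w_T$ is onto $\qq_{\delta,\pi}(T)$ if and only if $\AS(T)=0$. On an affine open set $\spec R$, we write $I=R[2]$ and $J=R[4]$.

\begin{proof}[Proof of Theorem~\ref{C}]
(a)$\Rightarrow$(b). Condition (H2) is preserved by flat base change, so it suffices to prove that $\kk$ is acyclic. The map $\wp$ is injective because (H2) implies (H1), as we saw in Subsection~\ref{secgroup}. For surjectivity, work on $\spec R$ with $\nn$ trivial and $\cc=\Omega(r,s)$. By \eqref{square}, $r$ acts bijectively on $I=J$. Given $\beta\in I$, write $\beta=r^2\lambda$ with $\lambda\in I$. As $\lambda$ is nilpotent, the sum $\mu=\sum_{n\ge0}\lambda^{2^n}\in I$ is finite. As $2\lambda=0$, we have $\mu^2+\mu=\lambda$. Hence $\wp(r\mu)=\beta$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Keep the same local notation. By \eqref{exact} for $T=\spec R[t]$, the map $\wp\colon I[t]\to J[t]$ is surjective. Its image lies in $I[t]$, so $J=I$. For $a\in I$, write $at=\alpha^2+r\alpha$ with $\alpha\in I[t]$. The coefficient of $t$ shows that $a\in rI$. Modulo a prime of $R$, the polynomial $\alpha^2+r\alpha$ cannot have degree $1$, so $a$ lies in every prime. Thus $I$ is nil and $rI=I$.

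Now let $a\in I$ satisfy $ra=0$. With the notation of \eqref{ribbon}, the pair $(a\eta,0)$ satisfies \eqref{cocycle} on $X_R$. Its class in $\AS(X_R)=0$ maps to $a\eta\in H^1(X_R,\oo)$, so $a=0$. Hence $r$ acts bijectively on $I$, and so does $\delta$.

\medskip
Finally, let $S=\spec R$ be connected and of finite type over $\Z$, and assume only that $\AS(S)=0$. Put $N=\Gamma(S,\nn)$. Then $\wp\colon IN\to JN^{\otimes2}$ is surjective, so again $J=I$. Let $\gm$ be a maximal ideal with $I_\gm\ne0$. Its residue field $k$ is finite of characteristic $2$. There are two cases.
\begin{itemize}[label=--]
\item If $I\not\subseteq\gm$, then $\wp\colon N\otimes k\to N^{\otimes2}\otimes k$ is surjective, hence injective. Its kernel contains $\pi(\gm)$. So $\pi$ and $\delta$ vanish at $\gm$.
\item If $I\subseteq\gm$, then $\pi$ and $\delta$ do not vanish at $\gm$. Otherwise $\wp(IN)\subseteq\gm IN^{\otimes2}$, so $I=\gm I$, contrary to Nakayama's lemma.
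\end{itemize}
Let $U=S\setminus V(I)$. Since $R$ is a Jacobson ring, the first case shows that $\delta$ vanishes at every point of the closure $\overline U$. This closure lies in the support of $I$, so by the second case it does not meet $V(I)$. Thus $U$ is open and closed.

If $U=\emptyset$, then $I$ is nil and $\delta$ is invertible along its support, so (H2) holds. If $U=S$, then $2=0$ and $\pi$ vanishes at every maximal ideal $\gm$. In that case $\wp(\alpha)\in\gm N^{\otimes2}$ forces $\alpha\in\gm N$, and then $\wp(\alpha)\in\gm^2N^{\otimes2}$. Surjectivity gives $\gm=\gm^2$ for all $\gm$, so $R$ is a field, necessarily finite.
\end{proof}

\begin{ex}
Let $R=\Z[e]/\langle e^2,2e\rangle$, in which $2$ is a zero divisor. Here $I=J=\{0,e\}$. So $\pic(\cc)\to\qq_{\delta,\pi}(\spec R)$ is bijective if and only if the image of $\delta$ in $R/\langle e\rangle=\Z$ is odd.
\end{ex}

If one asks that the discriminant and the parity suffice for all algebras at once, then Dallaporta's hypothesis is necessary, up to one family of exceptions.

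\begin{cor}
Let $S$ be a connected noetherian scheme with an ample invertible sheaf $\LL$. The map $\pic(\cc)\to\qq_{\delta,\pi}(S)$ is bijective for all $\nn$ and all $\cc$ if and only if either $2$ is not a zero divisor on $S$, or $S$ is the spectrum of a field of characteristic $2$ with no quadratic extension.
\end{cor}

\begin{proof}
In both cases $\AS(S)=0$, and either $G(S)$ or $\pic(\cc)$ is trivial, so Theorem~\ref{A} applies.

Conversely, take $\nn=\LL^{\otimes m}$ and $\cc=\Omega(0,0)$. By \eqref{exact}, every global section of $\jj\otimes\LL^{\otimes2m}$ is the square of a global section of $\ii\otimes\LL^{\otimes m}$. For large $m$ the first sheaf is globally generated, so $\ii\subseteq\jj\subseteq\ii^2$. An idempotent coherent ideal on a connected scheme is $0$ or $\os$.

Suppose that $\ii=\os$. Then all sections of even positive powers of $\LL$ are squares. By ampleness, every element of every local ring of $S$ is a quotient of two such sections, hence is a square. The maximal ideals of these rings are then idempotent, hence zero. So $S$ is the spectrum of a field of characteristic $2$. On this field $\alpha\mapsto\alpha^2+r\alpha$ is surjective for every $r$, so it has no quadratic extension.
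\end{proof}

\end{document}
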